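\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{cgo}{Theorem B.1}

\newcommand{\eps}{\varepsilon}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bx}{\mathbf x}
\newcommand{\be}{\mathbf e}
\newcommand{\bG}{\mathbf G}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\brho}{\boldsymbol\rho}
\newcommand{\bzeta}{\boldsymbol\zeta}
\newcommand{\bom}{\boldsymbol\omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\fki}{\mathfrak i}
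\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{An elementary proof of linearized uniqueness and stability in two-photon photoacoustic tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantitative two-photon photoacoustic tomography seeks the diffusion coefficient and the two absorption coefficients of a semilinear elliptic equation from internal data. The main theorem of Ren and Zhang on this problem states that, in dimension three, four suitable illuminations make the linearized problem elliptic, injective and Lipschitz stable. We give a short proof. One illumination is fixed and the others are weak. A pointwise elimination then produces a gradient equation for one scalar unknown. Uniqueness follows by integration by parts, and stability from the regularity of the scalar Dirichlet problem. The same proof works with six positive illuminations. We also make explicit the smoothness of the background under which the estimates of high order hold.
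\end{abstract}

\noindent{\bf Key words.} {\small Photoacoustic tomography, two-photon absorption, hybrid inverse problems, semilinear diffusion equation, linearization, Lipschitz stability.}

\smallskip
\noindent{\bf AMS subject classifications.} {\small 35R30, 35J61, 35N25.}

\section{Introduction}
\label{SEC:Intro}

Two-photon photoacoustic tomography (TP-PAT) images a scattering medium through the ultrasound that it emits after absorbing photons, singly or in pairs. In the model of Ren and Zhang~\cite{ReZh}, an illumination $g$ produces a photon density $u$ with
\begin{equation}\label{EQ:Diff}
-\nabla\cdot\gamma\nabla u+\sigma u+\mu|u|u=0\quad\mbox{in }\Omega,\qquad u=g\quad\mbox{on }\partial\Omega .
\end{equation}
Here $\gamma$ describes diffusion, while $\sigma$ and $\mu$ describe single-photon and two-photon absorption. An acoustic inversion first recovers the initial pressure
\[
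H=\Gamma\,(\sigma u+\mu|u|u),
\]
where the Gr\"uneisen coefficient $\Gamma$ is taken to be known. We are concerned with the second, quantitative step, which is to find $(\gamma,\sigma,\mu)$ from finitely many such data.

The case $\mu=0$ is well understood. Bal and Uhlmann~\cite{BaUh} and Bal and Ren~\cite{BaRe} reduced it to first-order equations, for the unknown $\gamma u_1^2$ in the formulation of~\cite{BaRe}, along the vector fields $\nabla(u_j/u_1)$. Complex geometric optics (CGO) solutions provide fields that span all directions~\cite{BaUh}, and Kuchment and Steinhauer~\cite{KuSt} showed that such fields make the linearized problem elliptic. For $\mu>0$, the main result of~\cite{ReZh}, contained in Theorems~4.2 and~4.3 there, gives ellipticity, the Lopatinskii criterion, uniqueness and stability for the linearized problem with four complex illuminations in $\bbR^3$. Its proof constructs CGO solutions of the semilinear equation by the Newton--Kantorovich method, analyzes determinants built from them, passes through a Green function to a transport equation, and invokes the theory of overdetermined elliptic systems~\cite{Bal,DoNi,So}. Lai, Ren and Zhou~\cite{LaReZh} later treated the nonlinear inverse problem by differentiating the data twice in the amplitude of the source, in the tradition of Isakov~\cite{Is}. That requires a continuum of illuminations, so it does not give the result of~\cite{ReZh}.

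The aim of this paper is a simpler proof of that result. We fix one illumination and give the others a small amplitude $\eps$. Two data sets eliminate both absorption coefficients pointwise. What remains is the identity~\eqref{EQ:Key}, an $O(\eps)$ perturbation of the linearized equation of~\cite{BaRe}, and the perturbation is absorbed in a single $L^2$ estimate. We need no semilinear CGO solutions, determinant asymptotics, Green functions, transport theory or estimates for elliptic systems. The unknown $\gamma u_1^2$, the spanning vector fields and the use of weak sources come from the works above. What we add is the choice of two amplitudes, the elimination and the absorption argument.

We prove ellipticity, the Lopatinskii criterion and uniqueness under the hypotheses of~\cite{ReZh}, with the same number of illuminations. The stability estimate of order $\ell$ is deduced in~\cite{ReZh} from a general theorem that is quoted, in Appendix~A there, for sufficiently regular coefficients. We state this proviso explicitly: the background should lie in the spaces in which its perturbation is estimated. With no such proviso the estimate is false, whatever the illuminations (Proposition~\ref{PROP:Counter}).

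We choose the illuminations in Section~\ref{SEC:Model}, prove the theorems in Section~\ref{SEC:Rec}, and close with some remarks in Section~\ref{SEC:Concl}. Two short appendices contain the terminology and the classical construction of linear CGO solutions.

\section{The semilinear diffusion model with weak sources}
\label{SEC:Model}

Throughout, $\Omega\subset\bbR^3$ is a smooth bounded domain, and
\begin{equation}\label{EQ:Assump}
0<\theta\le\Gamma,\gamma,\sigma,\mu\le\Theta<\infty,\qquad
\gamma\in\cC^4(\bar\Omega),\quad\sigma\in\cC^2(\bar\Omega),\quad\mu\in\cC^1(\bar\Omega).
\end{equation}
We fix $\alpha\in(0,1)$, write $\cD=\nabla\cdot\gamma\nabla$, and denote the norm of $W^{s,2}(\Omega)$ by $\|\cdot\|_s$. The dot product of complex vectors is bilinear. We use freely the maximum principle and the $L^2$ and Schauder theories of the scalar Dirichlet problem~\cite{GiTr}.

We begin with the linear equation $\cD U=\sigma U$. Let $U_1$ be its solution with boundary value $1$. By the maximum principle, $U_1>0$ on $\bar\Omega$.

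\begin{lemma}\label{LMMA:Span}
For each $J\ge4$ there are complex solutions $U_3,\dots,U_J\in\cC^{2,\alpha}(\bar\Omega)$ of $\cD U=\sigma U$, with smooth boundary values and no zeros in $\bar\Omega$, such that
\begin{equation}\label{EQ:Span}
\sum_{j\ge3}|\bxi\cdot\nabla(U_j/U_1)|^2>0\quad\mbox{on }\bar\Omega,\qquad\mbox{for all }\bxi\in\bbR^3\setminus\{0\}.
\end{equation}
If $J\ge6$, they can be taken positive.
\end{lemma}
\begin{proof}
Let $U_3,U_4$ be the solutions of Theorem~B.1 for $\brho_3=\tau(\be_1+\fki\be_2)$ and $\brho_4=\tau(\be_1+\fki\be_3)$. Then $\nabla(U_j/U_1)=(U_j/U_1)(\brho_j+O(1))$ and $|\brho_3\cdot\bxi|^2+|\brho_4\cdot\bxi|^2\ge\tau^2|\bxi|^2$, so~\eqref{EQ:Span} holds for large $\tau$. Replace the boundary values by smooth ones that are close in $W^{5/2,2}(\partial\Omega)$. The solutions change little in $W^{3,2}(\Omega)\subset\cC^1(\bar\Omega)$, so they still have no zeros and satisfy~\eqref{EQ:Span}, and now they are in $\cC^{2,\alpha}(\bar\Omega)$. For positive solutions, take the real and imaginary parts of $U_3,U_4$ and add a large multiple of $U_1$ to each. For larger $J$, append copies of $U_1$.
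\end{proof}

\begin{lemma}\label{LMMA:Small}
Let $U\in\cC^{2,\alpha}(\bar\Omega)$ solve $\cD U=\sigma U$ and have no zeros in $\bar\Omega$. For small $\eps>0$, problem~\eqref{EQ:Diff} with $g=\eps U|_{\partial\Omega}$ has a unique solution $u$. It is real if $U$ is real, and $u/\eps\to U$ in $\cC^{2,\alpha}(\bar\Omega)$ as $\eps\to0$.
\end{lemma}
\begin{proof}
This is the usual small-data argument. Since $U$ has no zeros, the map
\[
(\eps,Y)\mapsto\bigl(\cD Y-\sigma Y-\eps\mu|Y|Y,\ (Y-U)|_{\partial\Omega}\bigr)
\]
is smooth near $(0,U)$ as a map of real Banach spaces $\bbR\times\cC^{2,\alpha}(\bar\Omega)\to\cC^\alpha(\bar\Omega)\times\cC^{2,\alpha}(\partial\Omega)$. It vanishes at $(0,U)$, where its derivative in $Y$ is invertible. The implicit function theorem gives $u=\eps Y$. Solutions are unique because $z\mapsto|z|z$ is monotone on $\mathbb C$. If $U$ is real, then $\bar u$ is also a solution, so $u=\bar u$.
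\end{proof}

Apply the lemma to $U_1$, and fix a constant $\eps_0>0$ for which the solution with $g=\eps_0$ is positive on $\bar\Omega$. Our illuminations are
\begin{equation}\label{EQ:Illum}
g_1=\eps,\qquad g_2=\eps_0,\qquad g_j=\eps U_j|_{\partial\Omega}\quad(3\le j\le J).
\end{equation}
For small $\eps$, the corresponding solutions $u_j$ have no zeros and $0<u_1\le u_2/2$. Set
\[
\bZ_j=\frac{\nabla u_j}{u_j},\qquad c_j=\sigma+\mu|u_j|,\qquad\Sigma_j=\sigma+2\mu|u_j|,
\]
and, for $j\ge3$,
\[
\lambda_j=\frac{|u_j|-u_1}{u_2-u_1},\qquad\beta_j=\lambda_j\frac{\Sigma_2}{\Sigma_j},\qquad
\bV_j=\bZ_j-\bZ_1-\beta_j(\bZ_2-\bZ_1).
\]
By Lemma~\ref{LMMA:Small}, and because $u_2$ is fixed, the $\bZ_j$ stay bounded in $\cC^1(\bar\Omega)$ as $\eps\to0$, and
\begin{equation}\label{EQ:Small}
\|\beta_j\|_{\cC^1(\bar\Omega)}+\|c_j-c_1\|_{\cC^0(\bar\Omega)}\le C\eps,\qquad j\ge3.
\end{equation}
Hence $\bV_j\to(U_1/U_j)\nabla(U_j/U_1)$ in $\cC^1(\bar\Omega)$. By~\eqref{EQ:Span}, the matrix $M=\Re\sum_{j\ge3}\bar\bV_j\bV_j^T$ is uniformly positive definite for small $\eps$. The fields $\bW_j=(\gamma M)^{-1}\bar\bV_j$ are therefore bounded in $\cC^1(\bar\Omega)$, uniformly in $\eps$, and
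\begin{equation}\label{EQ:Frame}
\bxi=\Re\sum_{j\ge3}(\gamma\bV_j\cdot\bxi)\,\bW_j\qquad\mbox{for all }\bxi\in\bbR^3 .
\end{equation}

\section{Reconstructing the three coefficients}
\label{SEC:Rec}

\subsection{The linearized system and its ellipticity}

With $h_j=\delta H_j/\Gamma$, the linearized system of~\cite{ReZh} reads, for $1\le j\le J$,
\begin{align}
-\nabla\cdot(\delta\gamma\nabla u_j)-\cD\,\delta u_j&=-h_j,\label{EQ:Lin1}\\
u_j\delta\sigma+|u_j|u_j\delta\mu+\Sigma_j\delta u_j&=h_j.\label{EQ:Lin2}
\end{align}
For real $u_j$ this is the derivative of the forward problem. As in~\cite{ReZh}, we use the same system for complex $u_j$. We write it as $\cA v=\cS$, with $v=(\delta\gamma,\delta\sigma,\delta\mu,\delta u_1,\dots,\delta u_J)$ and the Dirichlet condition $\cB v=v|_{\partial\Omega}=(\phi_1,\phi_2,\phi_3,0,\dots,0)$. The Douglis--Nirenberg numbers are $\{s_i\}=(0,-2,\dots,0,-2)$ and $\{t_j\}=(1,2,\dots,2)$; see Appendix~A.

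We work with the relative perturbations
\[
b=\delta\gamma/\gamma,\qquad p_j=\delta u_j/u_j,\qquad k_j=h_j/u_j .
\]
Equation~\eqref{EQ:Lin2} says that $\Sigma_jp_j-k_j=-\delta\sigma-|u_j|\delta\mu$. Both this quantity and $\Sigma_j$ are affine functions of $|u_j|=(1-\lambda_j)u_1+\lambda_ju_2$. Therefore, for $j\ge3$,
\begin{equation}\label{EQ:Elim}
p_j-p_1=\beta_j(p_2-p_1)+m_j,\qquad m_j=\frac{k_j-(1-\lambda_j)k_1-\lambda_jk_2}{\Sigma_j}.
\end{equation}
This eliminates $\delta\sigma$ and $\delta\mu$. Since $u_2>u_1>0$, they can be recovered afterwards from~\eqref{EQ:Lin2} with $j=1,2$.

\begin{theorem}\label{THM:Ell}
Assume~\eqref{EQ:Assump}, let $J\ge4$, and take the illuminations~\eqref{EQ:Illum} with $\eps$ sufficiently small. Then $\cA$ is elliptic on $\bar\Omega$, and $(\cA,\cB)$ satisfies the Lopatinskii criterion.
\end{theorem}
\begin{proof}
Suppose $\cA_0(\bx,\fki\bxi)v=0$ with $\bxi\in\bbR^3\setminus\{0\}$. The rows~\eqref{EQ:Lin1} give $|\bxi|^2p_j=\fki(\bZ_j\cdot\bxi)b$, and the rows~\eqref{EQ:Lin2} give~\eqref{EQ:Elim} with $m_j=0$. Hence $(\bV_j\cdot\bxi)b=0$ for all $j\ge3$, and $b=0$ by~\eqref{EQ:Frame}. Then all $p_j$ vanish, and so do $\delta\sigma$ and $\delta\mu$.

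Now let $v(z)$ be a decaying solution of the half-line problem~\eqref{EQ:Lop}. The rows~\eqref{EQ:Lin1} give
\[
p_j''-|\bzeta|^2p_j+(\bZ_j\cdot\bnu)b'+\fki(\bZ_j\cdot\bzeta)b=0,
\]
and the same elimination yields $(\bV_j\cdot\bnu)b'+\fki(\bV_j\cdot\bzeta)b=0$. By~\eqref{EQ:Frame}, $\bV_j\cdot\bnu\ne0$ for some $j$, so $b(0)=0$ forces $b\equiv0$. Then $p_j=p_j(0)e^{-|\bzeta|z}\equiv0$, and again $\delta\sigma\equiv\delta\mu\equiv0$.
\end{proof}

\subsection{Uniqueness and stability}

A \emph{perturbation} is a real triple $(\delta\gamma,\delta\sigma,\delta\mu)\in W^{1,2}(\Omega)\times L^2(\Omega)\times L^2(\Omega)$. The sum of~\eqref{EQ:Lin1} and~\eqref{EQ:Lin2} is an equation for $\delta u_j$ with operator $-\cD+\Sigma_j$ and source in $L^2$. It determines $\delta u_j\in W^{2,2}\cap W^{1,2}_0$, which is real for $j=1,2$, and~\eqref{EQ:Lin2} then gives the data $h_j\in L^2$.

\begin{theorem}\label{THM:Main}
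Assume~\eqref{EQ:Assump}, let $J\ge4$, and take the illuminations~\eqref{EQ:Illum} with $\eps$ sufficiently small. Let $v$ and $\wt v$ come from two perturbations, with data $\{h_j\}$ and $\{\wt h_j\}$.

{\rm(i)} If $h_j=\wt h_j$ for all $j$ and $\delta\gamma=\wt{\delta\gamma}$ on $\partial\Omega$, then $v=\wt v$.

{\rm(ii)} With the same illuminations, for every real $\ell>\frac32$ such that $\gamma\in W^{\ell+1,2}(\Omega)$ and $\sigma,\mu\in W^{\ell+2,2}(\Omega)$, there is a constant $C$, independent of the perturbations, such that
\begin{equation}\label{EQ:Stab}
\sum_{j=1}^{J+3}\|v_j-\wt v_j\|_{\ell+t_j}\le C\Bigl(\sum_{j=1}^J\|h_j-\wt h_j\|_{\ell+2}+\|\delta\gamma-\wt{\delta\gamma}\|_{L^2(\partial\Omega)}\Bigr).
\end{equation}
\end{theorem}

The estimate in~\cite[Theorem 4.3]{ReZh} concerns $\ell>\frac72$ and has the same left side. Its right side contains the norms of the data in~\eqref{EQ:Stab}, a stronger norm of $\phi_1-\wt\phi_1$, and further terms. It therefore follows from~\eqref{EQ:Stab}.

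\begin{proof}
By linearity we may take $\wt v=0$. The quantity $N=\sum_j\|k_j\|_0+\sum_{j\ge3}\|m_j\|_2$ vanishes in case (i), and Step~3 bounds it by the data in case (ii). We may thus assume $N<\infty$.

\medskip\noindent\emph{Step 1. The gradient equation.} Put
\[
q=b+2p_1,\qquad w=p_2-p_1 .
\]
The real function $q$ is the relative perturbation of $\gamma u_1^2$. Since $\cD u_j=c_ju_j$, dividing~\eqref{EQ:Lin1} by $-u_j$ gives
\begin{equation}\label{EQ:Rel}
\cD p_j+\gamma\bZ_j\cdot\nabla(b+2p_j)+c_j(b+p_j)=k_j .
\end{equation}
Subtracting the equation with index $1$, we get
\[
(\cD+2\gamma\bZ_j\cdot\nabla+c_j)(p_j-p_1)+\gamma(\bZ_j-\bZ_1)\cdot\nabla q+(c_j-c_1)(b+p_1)=k_j-k_1 .
\]
For $j\ge3$, insert $p_j-p_1=\beta_jw+m_j$ and subtract $\beta_j$ times the equation with index $2$. The terms $\beta_j\cD w$ cancel, leaving
\begin{equation}\label{EQ:Key}
\gamma\bV_j\cdot\nabla q=K_j-R_j-\nabla\cdot\bG_j,\qquad j\ge3,
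\end{equation}
where
\begin{align*}
K_j&=k_j-k_1-\beta_j(k_2-k_1)-(\cD+2\gamma\bZ_j\cdot\nabla+c_j)m_j,\qquad\quad \bG_j=\gamma w\nabla\beta_j,\\
R_j&=\gamma\bigl[\nabla\beta_j+2\beta_j(\bZ_j-\bZ_2)\bigr]\cdot\nabla w+\bigl[2\gamma\bZ_j\cdot\nabla\beta_j+\beta_j(c_j-c_2)\bigr]w\\
&\quad+\bigl[c_j-c_1-\beta_j(c_2-c_1)\bigr](b+p_1).
\end{align*}
Thus $K_j$ depends only on the data, and every coefficient in $\bG_j$ and $R_j$ is $O(\eps)$ by~\eqref{EQ:Small}. Moreover $\bG_j\in W^{1,2}_0$. Indeed, $\bG_j=\gamma\nabla(p_j-p_1-m_j)-\gamma\beta_j\nabla w$ is in $W^{1,2}$. It is also continuous on $\bar\Omega$ and zero on $\partial\Omega$, because $w\in W^{2,2}\cap W_0^{1,2}$ is.

\medskip\noindent\emph{Step 2. The $L^2$ estimate.} In this step the constants are independent of $\eps$. For $j=1$, equation~\eqref{EQ:Rel} reads
\[
-\cD p_1+c_1p_1=\gamma\bZ_1\cdot\nabla q+c_1q-k_1 .
\]
The right side has norm at most $C(\|q\|_0+N)$ in $W^{-1,2}$. The energy estimate bounds $p_1$, and hence $b=q-2p_1$. The energy estimate for~\eqref{EQ:Lin1} with $j=2$ then bounds $p_2$:
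\begin{equation}\label{EQ:Energy}
\|p_1\|_1+\|b\|_0+\|p_2\|_1\le C(\|q\|_0+N).
\end{equation}
Consequently $\|K_j\|_0+\|R_j\|_0+\|\bG_j\|_0\le C(\eps\|q\|_0+N)$.

Solve $\Delta\varphi=q$ with $\varphi=0$ on $\partial\Omega$, so that $\|\varphi\|_2\le C\|q\|_0$. By~\eqref{EQ:Frame} and~\eqref{EQ:Key}, $\nabla q=\Re\sum_{j\ge3}(K_j-R_j-\nabla\cdot\bG_j)\bW_j$. We integrate by parts, using $q=b$ and $\bG_j=0$ on $\partial\Omega$, and write $\partial_n$ for the outward normal derivative:
\begin{align*}
\|q\|_0^2&=\int_{\partial\Omega}b\,\partial_n\varphi-\int_\Omega\nabla q\cdot\nabla\varphi\\
&=\int_{\partial\Omega}b\,\partial_n\varphi-\Re\sum_{j\ge3}\int_\Omega\Bigl[(K_j-R_j)\,\bW_j\cdot\nabla\varphi+\bG_j\cdot\nabla(\bW_j\cdot\nabla\varphi)\Bigr]\\
&\le C\bigl(\|b\|_{L^2(\partial\Omega)}+N+\eps\|q\|_0\bigr)\|q\|_0 .
\end{align*}
Fix $\eps$ with $C\eps\le\frac12$. Absorbing the last term and using~\eqref{EQ:Energy}, we obtain
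\begin{equation}\label{EQ:Base}
\|b\|_0\le C\bigl(N+\|b\|_{L^2(\partial\Omega)}\bigr).
\end{equation}
In case (i) this gives $\delta\gamma=0$. Then $\delta u_j=0$ by~\eqref{EQ:Lin1}, and $\delta\sigma=\delta\mu=0$ by~\eqref{EQ:Lin2}.

\medskip\noindent\emph{Step 3. Higher norms.} Constants may now depend on $\eps$ and $\ell$. We use two standard facts~\cite{LiMa,RuSi}. First, for $r>\frac32$, the space $W^{r,2}$ is stable under composition with smooth functions, and its elements are multipliers of $W^{s,2}$ for $0\le s\le r$. Second, for $s\ge0$, the inverse of the Dirichlet Laplacian is bounded from $W^{s,2}$ to $W^{s+2,2}$. Iterating with $\Delta=\gamma^{-1}(\cD-\nabla\gamma\cdot\nabla)$ gives the second fact for $\cD$ when $0\le s\le\ell$.

The $u_j$ have smooth boundary values and no zeros, so iteration in $\cD u_j=c_ju_j$ gives $u_j\in W^{\ell+2,2}$. Hence $c_j,\Sigma_j,\lambda_j,\beta_j\in W^{\ell+2,2}$ and $\bZ_j,\bW_j\in W^{\ell+1,2}$. With $E=\sum_j\|h_j\|_{\ell+2}$, which we may assume finite, it follows that $N+\|K_j\|_\ell\le CE$.

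Suppose $b\in W^{s,2}$, where $s=0$ or $1\le s\le\ell+1$. The Dirichlet problem~\eqref{EQ:Lin1} gives
\begin{equation}\label{EQ:Reg}
\|\delta u_j\|_{s+1}+\|p_j\|_{s+1}\le C(\|b\|_s+E),\qquad1\le j\le J.
\end{equation}
The expression $R_j+\nabla\cdot\bG_j$ is linear in $b,p_1,w,\nabla w$, with coefficients in $W^{\ell,2}$. If also $s\le\ell$, then~\eqref{EQ:Frame}, \eqref{EQ:Key} and~\eqref{EQ:Reg} give $\|\nabla q\|_s\le C(\|b\|_s+E)$. Since $b=q-2p_1$,
\[
\|b\|_{s+1}\le C(\|b\|_s+E).
\]
Starting from~\eqref{EQ:Base}, we apply this with $s=0,1,\dots,\lfloor\ell\rfloor$ and then with $s=\ell$. This bounds $\|\delta\gamma\|_{\ell+1}$ by the right side of~\eqref{EQ:Stab}. Next,~\eqref{EQ:Reg} with $s=\ell+1$ bounds $\|\delta u_j\|_{\ell+2}$. Finally,~\eqref{EQ:Lin2} with $j=1,2$ bounds $\|\delta\sigma\|_{\ell+2}$ and $\|\delta\mu\|_{\ell+2}$.
\end{proof}

\subsection{The need for a regular background}

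For a smooth background,~\eqref{EQ:Stab} holds for all $\ell>\frac32$. The next result, which plays no part in the proofs above, shows that~\eqref{EQ:Assump} alone cannot give the estimates of high order.

\begin{proposition}\label{PROP:Counter}
There is a background satisfying~\eqref{EQ:Assump} with the following property. For any finite set of illuminations, some compactly supported perturbation has all $h_j\in W^{6,2}(\Omega)$ but $\delta\sigma\notin W^{6,2}(\Omega)$. Thus the estimate with $\ell=4$ fails, whichever boundary norms are used.
\end{proposition}
\begin{proof}
Take $\Gamma=\gamma=\mu=1$ and a positive $\sigma\in W^{5,2}(\Omega)\subset\cC^3(\bar\Omega)$ that is not in $W^{6,2}$ on any ball. Such a $\sigma$ exists by Baire's theorem. Choose a ball $B\subset\Omega$ on which each $u_j$ either has no zeros or vanishes identically. Then $U_1$, $u_j$ and $|u_j|$ are in $W^{7,2}_{\rm loc}(B)$. Let $\chi\in\cC_c^\infty(B)$ be real and equal to $1$ on a smaller ball $B'$. Put $p=\chi U_1$ and $f=\Delta p-\sigma p=2\nabla\chi\cdot\nabla U_1+U_1\Delta\chi\in W^{6,2}$. Substitution shows that
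\[
\delta\gamma=-2p,\qquad\delta\sigma=f-\sigma p,\qquad\delta\mu=-3p,\qquad\delta u_j=pu_j
\]
solves~\eqref{EQ:Lin1}--\eqref{EQ:Lin2} with $h_j=(f-p|u_j|)u_j\in W^{6,2}$. On $B'$ we have $\delta\sigma=-\sigma U_1\notin W^{6,2}(B')$.
\end{proof}

\section{Conclusion and further remarks}
\label{SEC:Concl}

We have derived the linearized theory of TP-PAT from the pointwise elimination~\eqref{EQ:Elim} and scalar elliptic estimates. By Lemma~\ref{LMMA:Span}, both theorems also hold with six smooth positive illuminations, which is the physically meaningful case.

With four illuminations, complex values cannot be avoided. If the $u_j$ are real, then at each point the four equations $u_j\delta\sigma+|u_j|u_j\delta\mu+\Sigma_j\nabla u_j\cdot\bom=0$ have a nonzero solution $(\delta\sigma,\delta\mu,\bom)\in\bbR^5$. Writing $\bom=t\bxi$ with $|\bxi|=1$, and taking $\delta\gamma=-\fki\gamma t$ and $\delta u_j=\nabla u_j\cdot\bom$, we get a null vector of $\cA_0(\bx,\fki\bxi)$. We do not know whether five real illuminations always suffice. As in~\cite{ReZh}, our illuminations depend on the background, and we have not addressed the fully nonlinear problem with finitely many data.

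\section*{Appendix A: Terminology for the linearized system}

We follow~\cite{Bal,DoNi,So}. The principal part $\cA_0$ keeps the terms of order $s_i+t_j$ in entry $(i,j)$ of $\cA$. For our system, its rows are $-\nabla u_j\cdot\nabla\delta\gamma-\gamma\Delta\delta u_j$ and the whole left side of~\eqref{EQ:Lin2}. The operator $\cA$ is \emph{elliptic} if $\cA_0(\bx,\fki\bxi)$ is injective for every $\bx$ and every real $\bxi\ne0$.

The $k$th Dirichlet condition has weight $\eta_k=-t_k$, so $\cB$ is its own principal part. Let $\bx\in\partial\Omega$, let $\bnu$ be the inward unit normal, and let $\bzeta\ne0$ be a tangent vector. The \emph{Lopatinskii criterion} requires that, for all such choices, $v\equiv0$ be the only solution of
\begin{equation}\label{EQ:Lop}
\cA_0\Bigl(\bx,\fki\bzeta+\bnu\frac{d}{dz}\Bigr)v(z)=0\quad(z>0),\qquad v(0)=0,\qquad\lim_{z\to\infty}v(z)=0 .
\end{equation}
The theorem in~\cite{ReZh} is stated with the full Dirichlet condition, but the computation there keeps only $\delta\gamma(0)=0$. That condition alone is not enough, since it admits the solution $\delta\gamma=\delta\mu=0$, $\delta\sigma=e^{-|\bzeta|z}$, $\delta u_j=-u_j\delta\sigma/\Sigma_j$.

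\section*{Appendix B: CGO solutions to the linear equation}

These solutions are due to Sylvester and Uhlmann~\cite{SyUh}; see~\cite{BaUh} for gradient bounds. For completeness we include a proof by the Fourier series method of H\"ahner~\cite{Ha}.

\begin{cgo}
Assume~\eqref{EQ:Assump}, and let $\brho=\tau(\be_1+\fki\be_l)$ with $l\in\{2,3\}$. For large $\tau$, the equation $\cD U=\sigma U$ has a solution $U\in W^{3,2}(\Omega)$ with no zeros in $\bar\Omega$ such that $\nabla U/U=\brho+O(1)$, uniformly on $\bar\Omega$ as $\tau\to\infty$.
\end{cgo}
\begin{proof}
Extend $Q=\gamma^{-1/2}\Delta\gamma^{1/2}+\sigma/\gamma$ to a $\cC^2$ function with compact support in a cube $(-L,L)^3\supset\bar\Omega$. Since $\brho\cdot\brho=0$, the function $U=\gamma^{-1/2}e^{\brho\cdot\bx}(1+\psi)$ is a solution if
\[
(\Delta+2\brho\cdot\nabla)\psi=Q+Q\psi .
\]
Let $X^s$ be the Sobolev space of order $s$ on the cube defined by the orthogonal basis $e^{\fki\bom\cdot\bx}$, $\bom\in\frac\pi L(\mathbb Z^3+\frac12\be_1)$. On this lattice, the symbol $P=-|\bom|^2+2\fki\brho\cdot\bom$ satisfies $|\Im P|=2\tau|\omega_1|\ge\pi\tau/L$. Also $|P|\ge|\bom|^2/2$ when $|\bom|\ge4|\brho|$. Hence $|P|\ge c(\tau+|\bom|)$ for $\tau\ge1$, and the Fourier multiplier $T=1/P$ obeys $\tau\|Tf\|_{X^2}+\|Tf\|_{X^3}\le C\|f\|_{X^2}$. The function $Q$ belongs to $X^2$ and is a multiplier of $X^2$. For large $\tau$, a Neumann series therefore solves $\psi=T(Q+Q\psi)$ with $\tau\|\psi\|_{X^2}+\|\psi\|_{X^3}\le C$. By Sobolev embedding, $\psi=O(1/\tau)$ and $\nabla\psi=O(1)$ uniformly, which proves the claim.
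\end{proof}

\end{document}
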